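\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wn}{Wind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Index}{Index}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\J{\mathcal J}
\def\Sc{\mathcal S}
\def\W{\mathcal W}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ap{\mathrm{a.p.}}

\begin{document}

\title{Index theorems for inverse square potentials:\\ all from one recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the index theorem of Inoue and Richard for the wave operator
of an inverse square potential with infinitely many eigenvalues.
In each Floquet--Bloch fiber, the cokernel of this operator is the solution space of a two-term recurrence,
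and is therefore a line. This observation replaces the computation of the trace.
The almost periodic and asymptotically periodic index theorems follow,
and the same recurrence with an imaginary step settles the Fredholm case.
No result from scattering theory or from index theory is used.
\end{abstract}

\section{Introduction}

In its classical form \cite{Lev}, Levinson's theorem recovers the number of bound states of a Schr\"odinger operator
from the variation of the scattering phase. Kellendonk and Richard \cite{KR} recognized in it
an index theorem for the wave operator, and the survey \cite{R} describes many models treated from this point of view.
These models have finitely many eigenvalues, and their wave operators are Fredholm.

Inoue and Richard \cite{IR} went beyond this situation. They considered the realizations $H_{m,\kappa}$ of
$-\partial_r^2+(m^2-\frac14)r^{-2}$ on the half-line, whose scattering theory is due to Derezi\'nski and Richard \cite{DR}.
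In a suitable representation, the incoming wave operator of the pair $(H_{m,\kappa},H_{m',\kappa'})$ is the following operator in $L^2(\R)$:
\begin{align}\label{eq_W}
\W_{m,\kappa;m',\kappa'}:={}&\Xi_{\frac12}(-D)\big(\Xi_m(D)-\varsigma\,\Xi_{-m}(D)\e^{2mX}\big)
\frac{\e^{-i\frac\pi2 m}}{1-\varsigma\e^{-i\pi m}\e^{2mX}}\notag\\
&\times\frac{\e^{i\frac\pi2 m'}}{1-\varsigma'\e^{i\pi m'}\e^{2m'X}}
\big(\Xi_{m'}(-D)-\varsigma'\e^{2m'X}\Xi_{-m'}(-D)\big)\Xi_{\frac12}(D).
\end{align}
Here $X$ is the multiplication by the variable, $D=-i\partial_x$,
\[
\Xi_m(\xi):=\e^{i\ln(2)\xi}\,\frac{\Gamma\big(\frac{m+1+i\xi}{2}\big)}{\Gamma\big(\frac{m+1-i\xi}{2}\big)},
\qquad \varsigma:=\kappa\frac{\Gamma(-m)}{\Gamma(m)},
\]
and $\varsigma'$ is formed in the same way from $(m',\kappa')$.
Five index theorems are stated in \cite{IR} for this explicit operator.\footnote{The numbering of statements in \cite{IR} is that of the arXiv version of November 2017.}
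The central one, Theorem~4.1, concerns $m=in$ and $(m',\kappa')=(\frac12,0)$.
The cokernel is then infinite dimensional, and the theorem equates a winding number over one period with
a $\Z$-index in the sense of Atiyah \cite{At}.
Theorems~5.1 and~6.1 are deduced from it. The Fredholm statement, Theorem~3.1, is taken from \cite{NPR} and leads to Theorem~5.2.

The proof of the central theorem in \cite{IR} starts from the isometry property established in \cite{DR}.
The commutator $[\W,\W^*]$ is conjugated by a non-unitary operator and rearranged as a sum of two terms containing further commutators.
These are expanded in Fourier series, their traces are evaluated term by term, and the surviving Fourier coefficient is extracted from a double series.
The extension to non-self-adjoint boundary conditions in \cite{IR2} also evaluates traces of products $a(D)b(X)$.
One could instead appeal to the completeness results of \cite{DR}, or to a general index formula such as that of \cite{RRR},
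but this only moves the work elsewhere.

Our observation is that the cokernel can be read off from \eqref{eq_W}.
For $m=in$ the operator $\e^{2mX}$ is a shift in the Fourier variable. In each Floquet--Bloch fiber
the equation $\W^*f=0$ thus reduces to
\[
h_{k+1}=\varsigma\,\frac{c_k}{c_{k+1}}\,h_k,\qquad k\in\Z,
\]
where $c_k$ is a hyperbolic cosine. Its solutions are the multiples of $(\varsigma^k/c_k)_k$.
Hence $-[\W,\W^*]$ is a projection of rank one in each fiber, and its trace is $1$.

Some of the ingredients are not new. The isometry property belongs to \cite{DR}, and the identity
by which we verify it is \cite[Eq.~(6.10)]{DR}, which is also used in \cite{IR}. Both are reproved here in two lines.
Writing a three-term difference operator as a product of two-term ones is the classical commutation method, see \cite{GT},
and finding the kernel of a two-term operator by recursion is standard.
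For difference operators with an imaginary step we refer to \cite{Ner}.
What we add is the direct determination of the cokernel by these means.

In Section~\ref{sec_model} we rewrite \eqref{eq_W} with the help of the reflection formula for the $\Gamma$-function.
Section~\ref{sec_per} contains the proof of the central theorem, which is complete at that point.
The remaining sections recover the other four theorems for all the parameters considered in \cite{IR}.
The almost periodic case is treated in Section~\ref{sec_ap}, the Fredholm case in Section~\ref{sec_Fred},
and the asymptotically periodic case in Section~\ref{sec_asym}.

\section{The model}\label{sec_model}

As in the theorems of \cite{IR}, each pair $(m,\kappa)$ is of one of two types:
\begin{itemize}
\item \emph{real}: $m\in(0,1)$ and $\kappa\in\R$, so that $\varsigma\in\R$;
\item \emph{imaginary}: $m=in$ with $n>0$ and $|\kappa|=1$, so that $|\varsigma|=1$.
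\end{itemize}
We take \eqref{eq_W} as the definition of $\W_{m,\kappa;m',\kappa'}$.
The corresponding scattering function is $\Sc_{m,\kappa;m',\kappa'}:=\Sc_{m,\kappa}/\Sc_{m',\kappa'}$, where
\begin{equation}\label{eq_S}
\Sc_{m,\kappa}(x):=\e^{i\pi(\frac12-m)}\,\frac{1-\varsigma\e^{i\pi m}\e^{2mx}}{1-\varsigma\e^{-i\pi m}\e^{2mx}} .
\end{equation}
In particular $\Sc_{m,\kappa;\frac12,0}=\Sc_{m,\kappa}$.

Let us set $U:=\varsigma\e^{2mX}$, $c(\xi):=\cosh(\frac\pi2\xi)$, and
\begin{equation}\label{eq_G}
\alpha_m(\xi):=\e^{i\frac\pi2(\frac12-m)}\,\Xi_{\frac12}(-\xi)\,\Xi_m(\xi),\qquad
G(\xi):=\frac{\Xi_{-m}(\xi)}{\Xi_m(\xi)}=\frac{c(\xi-im)}{c(\xi+im)} .
\end{equation}
The last equality follows from $\Gamma(\frac12+z)\Gamma(\frac12-z)=\pi/\cos(\pi z)$, applied with $z=\frac12(m\pm i\xi)$.
The definition of $\Xi_m$ gives $\Xi_m(-\xi)=\Xi_m(\xi)^{-1}=\overline{\Xi_{\bar m}(\xi)}$. Therefore, on $\R$,
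\begin{equation}\label{eq_mod}
|\alpha_m|=|G|=1\quad\text{for real }m,\qquad\quad |\alpha_m|^2=\e^{\pi n}G^{-1}\quad\text{for }m=in .
\end{equation}
In both cases $\alpha_m$ and $G$ are bounded and bounded away from $0$. We can thus define
\begin{equation}\label{eq_V}
V\equiv V_{m,\kappa}:=\alpha_m(D)\big(1-G(D)U\big)\big(1-\e^{-i\pi m}U\big)^{-1}.
\end{equation}
In the imaginary case $U$ is unitary and all three factors are bounded.
In the real case, \eqref{eq_W}, \eqref{eq_V} and \eqref{eq_Vstar} below are read by expanding the brackets,
so that only the bounded multiplication operators $(1-\e^{\pm i\pi m}U)^{-1}$ and $U(1-\e^{\pm i\pi m}U)^{-1}$ occur.

\begin{lemma}\label{lem_V}
One has
\begin{equation}\label{eq_Vstar}
V^*=\big(1-\e^{i\pi m}U\big)^{-1}\big(1-UG(D)^{-1}\big)\alpha_m(D)^{-1}.
\end{equation}
Moreover $\W_{m,\kappa;m',\kappa'}=V_{m,\kappa}V_{m',\kappa'}^*$ and $\W_{m,\kappa;\frac12,0}=V_{m,\kappa}$.
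\end{lemma}

\begin{proof}
In the real case \eqref{eq_Vstar} is immediate from \eqref{eq_mod}. In the imaginary case \eqref{eq_mod} gives
\[
V^*=\big(1-\e^{\pi n}U^{-1}\big)^{-1}\big(1-U^{-1}G(D)\big)\,\e^{\pi n}G(D)^{-1}\alpha_m(D)^{-1},
\]
and one multiplies the content of each of the two brackets by $-U$ on the left.
The two lines of \eqref{eq_W} are then $\e^{-i\pi/4}V_{m,\kappa}$ and $\e^{i\pi/4}V_{m',\kappa'}^*$. Finally $V_{\frac12,0}=1$.
\end{proof}

\section{The periodic case}\label{sec_per}

Let $m=in$ with $n>0$, and let $|\kappa|=1$. The function $\Sc_{in,\kappa}$ has period $\frac\pi n$,
and $\wn_{\frac\pi n}$ denotes the winding number over one period.

The Floquet--Bloch decomposition \cite[Sec.~XIII.16]{RS} writes $L^2(\R)$ as a direct integral, over $\theta\in[0,2n)$,
of copies of $L^2([0,\frac\pi n])$. The fiber at $\theta$ has the orthonormal basis
$e_k(x):=\sqrt{n/\pi}\,\e^{i\xi_kx}$, with $\xi_k:=\theta+2nk$ and $k\in\Z$.
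The operators $a(D)$ and $U$ are decomposable, and they act in this fiber by
\begin{equation}\label{eq_fiber}
a(D)e_k=a(\xi_k)e_k,\qquad Ue_k=\varsigma e_{k+1}.
\end{equation}
The trace of a decomposable operator $\Phi$ with fibers $\Phi(\theta)$ is
$\Tr_n(\Phi):=\int_0^{2n}\tr\Phi(\theta)\,\frac{\d\theta}{2n}$.
The next statement contains \cite[Thm.~4.1]{IR}.

\begin{theorem}\label{thm_main}
Let $n>0$ and $|\kappa|=1$. Then $V=\W_{in,\kappa;\frac12,0}$ is an isometry, the projection $P:=1-VV^*$
has rank one in every fiber, and
\[
\wn_{\frac\pi n}\big(\Sc_{in,\kappa;\frac12,0}\big)=-1=\Tr_n\big([V,V^*]\big).
\]
\end{theorem}

\begin{proof}
Over one period, $z:=\varsigma\e^{2inx}$ runs once anticlockwise along the unit circle,
and $\Sc_{in,\kappa}$ is a constant times $(1-\e^{-\pi n}z)/(1-\e^{\pi n}z)$.
This function has one pole and no zero in the unit disc, so the winding number is $-1$.

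We now work in a fixed fiber. Since $G(\xi)=c(\xi+n)/c(\xi-n)$, one has
\[
G(\xi)^{-1}+G(\xi+2n)=\frac{c(\xi-n)+c(\xi+3n)}{c(\xi+n)}=2\cosh(\pi n).
\]
Together with $G(D)U=UG(D+2n)$ this gives
\[
\big(1-UG(D)^{-1}\big)\big(1-G(D)U\big)=1-2\cosh(\pi n)U+U^2=\big(1-\e^{-\pi n}U\big)\big(1-\e^{\pi n}U\big).
\]
By \eqref{eq_V} and \eqref{eq_Vstar} this means that $V^*V=1$. Hence $-[V,V^*]=P$ is the orthogonal projection onto $\ker V^*$.

By \eqref{eq_Vstar}, $V^*f=0$ if and only if $h:=\alpha_m(D)^{-1}f$ satisfies $h=UG(D)^{-1}h$.
For $h=\sum_kh_ke_k$ this equation reads
\[
c(\xi_{k+1}-n)\,h_{k+1}=\varsigma\,c(\xi_k-n)\,h_k,\qquad k\in\Z.
\]
Its solutions are the multiples of the square summable sequence
\begin{equation}\label{eq_h}
h_k=\frac{\varsigma^k}{c(\xi_k-n)} .
\end{equation}
Thus $\tr P(\theta)=1$ for every $\theta$, and $\Tr_n([V,V^*])=-1$.
\end{proof}

\begin{remark}
The argument also explains the dichotomy found in \cite{IR2} for non-self-adjoint boundary conditions.
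Let $\kappa\in\C\setminus\{0\}$ with $|\kappa|\neq\e^{\pm\pi n}$, and denote by $\tilde V$ the right-hand side of \eqref{eq_Vstar}.
The same computation gives $\tilde VV=1$, so that $-[V,\tilde V]$ is an idempotent with range $\ker\tilde V$.
The sequence \eqref{eq_h} is square summable exactly when $\e^{-\pi n}<|\kappa|<\e^{\pi n}$,
that is, when the circle $|z|=|\kappa|$ separates the pole from the zero.
The winding number and $\Tr_n([V,\tilde V])$ are both equal to $-1$ in this case, and to $0$ otherwise.
\end{remark}

\section{The almost periodic case}\label{sec_ap}

For an invertible almost periodic function $f$ with continuous argument $\sigma$ one sets, following \cite{CDSS,IR},
\[
\wn_{\ap}(f):=\lim_{T\to\infty}\frac{\sigma(T)-\sigma(-T)}{2T}.
\]
The trace of \cite{IR}, modeled on \cite{Sh}, is given on products by
$\Tr_{\ap}\big(a(D)b(X)\big)=M(b)\int_\R a(\xi)\,\d\xi$. Here $a$ is integrable, $b$ is almost periodic, and $M$ is the mean value.
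This number is $2\pi$ times the mean value of the continuous integral kernel of the operator on the diagonal.
The latter description shows that $\Tr_{\ap}$ extends linearly and without ambiguity to sums of such products
with $\sum\|a\|_1\|b\|_\infty<\infty$, and that it can be computed term by term on them.

To see that the projection $P$ of Theorem~\ref{thm_main} is such a sum, we normalize \eqref{eq_h}.
We denote by $\J_n$ the $C^*$-algebra generated by the products $a(D)b(X)$ with $a\in C_0(\R)$ and $b$ continuous and $\frac\pi n$-periodic.

\begin{lemma}\label{lem_P}
The projection $P$ belongs to $\J_n$, and $\Tr_{\ap}(P)=2n$.
\end{lemma}

\begin{proof}
Set $\phi(\xi):=\big(\frac12\e^{-\pi n}\sinh(\pi n)\big)^{1/2}\alpha_{in}(\xi)/c(\xi-n)$. By \eqref{eq_mod},
\[
|\phi(\xi)|^2=\frac{\sinh(\pi n)}{2\,c(\xi-n)\,c(\xi+n)}
=\tfrac12\tanh\tfrac{\pi(\xi+n)}2-\tfrac12\tanh\tfrac{\pi(\xi-n)}2 .
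\]
The sum $\sum_k|\phi(\xi_k)|^2$ therefore telescopes to $1$, and by \eqref{eq_h} the vector
$\sum_k\varsigma^k\phi(\xi_k)e_k$ is a unit vector in the range of $P(\theta)$.
The matrix of $P(\theta)$ has thus the entries $\varsigma^{j-k}\phi(\xi_j)\overline{\phi(\xi_k)}$, which means that
\[
P=\sum_{\ell\in\Z}a_\ell(D)\e^{2in\ell X},\qquad a_\ell(\xi):=\varsigma^\ell\phi(\xi)\overline{\phi(\xi-2n\ell)} .
\]
From $|\phi(\xi)|\le C\e^{-\pi|\xi|/2}$ one gets $|a_\ell(\xi)|\le C^2\e^{-\pi(|\xi|+2n|\ell|)/4}$,
and so $\sum_\ell(\|a_\ell\|_\infty+\|a_\ell\|_1)<\infty$.
It follows that $P\in\J_n$ and that $\Tr_{\ap}(P)=\int_\R|\phi(\xi)|^2\,\d\xi=2n$.
\end{proof}

We can now deduce \cite[Thm.~6.1]{IR}.

\begin{theorem}\label{thm_ap}
Let $n,n'>0$ and $|\kappa|=|\kappa'|=1$, and set $\W:=\W_{in,\kappa;in',\kappa'}$. Then
\[
\wn_{\ap}\big(\Sc_{in,\kappa;in',\kappa'}\big)=-2(n-n')=\Tr_{\ap}\big([\W,\W^*]\big).
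\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_main}, a continuous argument of $\Sc_{in,\kappa}$ is $-2nx+O(1)$. This gives the first equality.
Next, $\W=VV'^*$ with two isometries $V$ and $V'$, so that
\begin{equation}\label{eq_comm}
[\W,\W^*]=VV^*-V'V'^*=P'-P,
\end{equation}
where $P':=1-V'V'^*$. The second equality follows from Lemma~\ref{lem_P}.
\end{proof}

\section{The Fredholm case}\label{sec_Fred}

Let $m\in(0,1)$ and $\kappa\in\R$. The self-adjoint operator $H_{m,\kappa}$ is the realization of
$-\partial_r^2+(m^2-\frac14)r^{-2}$ in $L^2(\R_+)$ whose domain consists of the elements of the maximal domain
that coincide near $0$, modulo the minimal domain, with a multiple of $\kappa r^{\frac12-m}+r^{\frac12+m}$.

Consider the unital $C^*$-algebra generated by the products $a(D)b(X)$ with $a,b\in C([-\infty,\infty])$ and $a(+\infty)=0$.
The symbol of an element is its class modulo compact operators. It is a continuous function on the boundary $\triangle$ of a triangle,
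and for a generator its restrictions to the three edges are $\big(b(-\infty)a,\,a(-\infty)b,\,b(+\infty)a\big)$.

Since $\alpha_{-m}=\e^{i\pi m}\alpha_mG$, formula \eqref{eq_V} can be written as
\[
V=\alpha_m(D)\beta(X)+\alpha_{-m}(D)\big(1-\beta(X)\big),\qquad \beta(x):=\big(1-\varsigma\e^{-i\pi m}\e^{2mx}\big)^{-1}.
\]
Stirling's formula gives $\alpha_{\pm m}(+\infty)=1$ and $\alpha_{\pm m}(-\infty)=\e^{i\pi(\frac12\mp m)}$.
Hence $V$ belongs to this algebra, and its symbol is
\begin{equation}\label{eq_symbol}
\Gamma^\triangle_{m,\kappa}:=
\begin{cases}
(\alpha_m,\Sc_{m,\kappa},\alpha_{-m})&\text{if }\kappa\ne0,\\
(\alpha_m,\Sc_{m,0},\alpha_m)&\text{if }\kappa=0.
\end{cases}
\end{equation}
We write $\Delta f$ for the increase of a continuous argument of $f$ from $-\infty$ to $+\infty$.
With the sign convention of \cite{NPR}, the winding number on $\triangle$ is
\[
\wn_\triangle(f_1,f_2,f_3):=\tfrac1{2\pi}\big(\Delta f_1-\Delta f_2-\Delta f_3\big).
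\]

The next statement contains \cite[Thm.~3.1]{IR}. It was obtained in \cite{NPR} from the results of \cite{DR}
and a general index theorem. Here we repeat the argument of Section~\ref{sec_per}, with the step $2n$ replaced by an imaginary one.

\begin{theorem}\label{thm_Fred}
Let $m\in(0,1)$ and $\kappa\in\R$. Then $V=\W_{m,\kappa;\frac12,0}$ is a Fredholm isometry, and
\[
\wn_\triangle\big(\Gamma^\triangle_{m,\kappa}\big)=\#\{\text{eigenvalues of }H_{m,\kappa}\}=-\Index(V).
\]
\end{theorem}

\begin{proof}
We show that the three numbers are equal to $N$, where $N:=1$ if $\varsigma>0$ and $N:=0$ otherwise.

(i) \emph{Winding number.} For $\kappa=0$ it clearly vanishes. For $\kappa\neq0$ it equals $-\frac1{2\pi}(\Delta G+\Delta\Sc_{m,\kappa})$.
Up to a constant, each of $G$ and $\Sc_{m,\kappa}$ is the quotient of its numerator by the complex conjugate of this numerator.
The numerator $c(\xi-im)$ stays in the right half-plane, and its argument goes from $\frac\pi2m$ to $-\frac\pi2m$.
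The numerator $1-\varsigma\e^{i\pi m}\e^{2mx}$ describes a half-line, and its argument goes from $0$ to $\pi(m-N)$.
Thus $\Delta G=-2\pi m$ and $\Delta\Sc_{m,\kappa}=2\pi(m-N)$, and the winding number is $N$.

(ii) \emph{Eigenvalues} (cf.~\cite[Thm.~5.2]{DR}). At energies $\ge0$ no nonzero solution is square integrable at infinity.
At the energy $-k^2$ with $k>0$, the solutions that are square integrable at infinity are the multiples of the following combination of modified Bessel functions, expanded as $r\to0$:
\[
\sqrt r\,\big(I_m(kr)-I_{-m}(kr)\big)
=\frac{(k/2)^m}{\Gamma(1+m)}r^{\frac12+m}-\frac{(k/2)^{-m}}{\Gamma(1-m)}r^{\frac12-m}+O\big(r^{\frac52-m}\big).
\]
The boundary condition becomes $\varsigma(k/2)^{2m}=1$, and this equation has $N$ solutions.

(iii) \emph{Isometry.} Let $f\in C_{\rm c}^\infty(\R)$, and let $\hat f$ be its unitary Fourier transform.
The Fourier transform of $\e^{yX}f$ is $\hat f(\cdot+iy)$.
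The function $G$ is bounded and holomorphic in the strip $-m\le\Im\xi\le0$, so we may move the line of integration to $\R-im$:
\[
\big\langle f,G(D)Uf\big\rangle=\varsigma\int_\R\overline{\hat f(\bar\xi)}\,G(\xi)\,\hat f(\xi+2im)\,\d\xi
=\varsigma\int_\R G(\xi-im)\,|\hat f(\xi+im)|^2\,\d\xi .
\]
The real part of $G(\xi-im)=c(\xi-2im)/c(\xi)$ is $\cos(\pi m)$. Hence
\[
\big\|(1-G(D)U)f\big\|^2=\|f\|^2-2\cos(\pi m)\langle f,Uf\rangle+\|Uf\|^2=\big\|(1-\e^{-i\pi m}U)f\big\|^2 .
\]
Since $1-\e^{-i\pi m}U$ maps $C_{\rm c}^\infty(\R)$ onto itself, $V$ is an isometry.

(iv) \emph{Cokernel.} By \eqref{eq_Vstar}, $V^*f=0$ if and only if $w:=G(D)^{-1}\alpha_m(D)^{-1}f$
lies in the domain of $U$ and satisfies $Uw=G(D)w$. If $\varsigma=0$ this forces $w=0$.
Otherwise $w$ and $\e^{2mX}w$ are in $L^2(\R)$. Then $\hat w$ is holomorphic in the strip $0<\Im\xi<2m$,
and $y\mapsto\hat w(\cdot+iy)$ is continuous from $[0,2m]$ to $L^2(\R)$. The equation becomes the recurrence
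\[
\varsigma\,v(\xi+2im)=v(\xi),\qquad v(\xi):=c(\xi-im)\hat w(\xi).
\]
By Morera's theorem this relation extends $v$ to an entire function. Expanding in a Fourier series in the imaginary direction, we get
$v(\xi)=\sum_\lambda v_\lambda\e^{-\lambda\xi}$, where $\lambda$ runs over the solutions of $\e^{2im\lambda}=\varsigma$ and
\[
v_\lambda\e^{-\lambda\xi}=\frac1{2m}\int_0^{2m}\e^{i\lambda y}\,v(\xi+iy)\,\d y,\qquad\xi\in\R.
\]
The right-hand side belongs to $\e^{\pi|\xi|/2}L^2(\R)$, so $v_\lambda=0$ unless $|2m\Re\lambda|<\pi m$.
But $2m\Re\lambda$ is an argument of the real number $\varsigma$, and $m<1$.
Only $\varsigma>0$ and $\lambda=\ln(\varsigma)/(2im)$ remain possible.
Conversely, for these values $\hat w(\xi):=\e^{-\lambda\xi}/c(\xi-im)$ is holomorphic and exponentially decaying in the closed strip,
and it gives a solution. Therefore $\dim\ker V^*=N$, and $\Index(V)=-N$.
\end{proof}

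\section{The asymptotically periodic case}\label{sec_asym}

Let $\A_n$ be the algebra of continuous functions $b$ on $\R$ for which there are continuous $\frac\pi n$-periodic functions $b^\pm$
with $b(x)-b^\pm(x)\to0$ as $x\to\pm\infty$. For invertible $b$ one sets
$\wn_{\A_n}(b):=\big(\wn_{\frac\pi n}(b^-),\wn_{\frac\pi n}(b^+)\big)$.
Let $\J_{\A_n}$ be the $C^*$-algebra generated by the products $a(D)b(X)$ with $a\in C_0(\R)$ and $b\in\A_n$.
It contains $\J_n$ and the compact operators.

For $\Phi\in\J_{\A_n}$, let $\Phi^\pm\in\J_n$ be the strong limits of $\e^{ik\pi D/n}\Phi\,\e^{-ik\pi D/n}$ as the integer $k$ tends to $\pm\infty$.
For a generator these limits are $a(D)b^\pm(X)$, so that $\Phi\mapsto(\Phi^-,\Phi^+)$ is the quotient map used in \cite{IR}.
One sets $\Tr_{\A_n}(\Phi):=\big(\Tr_n(\Phi^-),\Tr_n(\Phi^+)\big)$.
The two parts of the last statement are \cite[Thms.~5.1 and 5.2]{IR}.

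\begin{theorem}\label{thm_asym}
Let $n>0$, $|\kappa|=1$, $m'\in(0,1)$ and $\kappa'\in\R$, and set $\W:=\W_{in,\kappa;m',\kappa'}$.
\begin{enumerate}
\item[(i)] One has $\wn_{\A_n}\big(\Sc_{in,\kappa;m',\kappa'}\big)=(-1,-1)=\Tr_{\A_n}\big([\W,\W^*]\big)$.
\item[(ii)] The product $\W_{in,\kappa;\frac12,0}^*\W$ is equal to $\W_{\frac12,0;m',\kappa'}$.
Its symbol is $\overline{\Gamma^\triangle_{m',\kappa'}}$, and
\[
\wn_\triangle\big(\overline{\Gamma^\triangle_{m',\kappa'}}\big)=-\#\{\text{eigenvalues of }H_{m',\kappa'}\}
=-\Index\big(\W_{\frac12,0;m',\kappa'}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The function $\Sc_{m',\kappa'}$ has nonzero limits at $\pm\infty$. Both periodic asymptotes of $\Sc_{in,\kappa;m',\kappa'}$
are therefore nonzero multiples of $\Sc_{in,\kappa}$, and they have winding number $-1$.
Formula \eqref{eq_comm} still holds, with $P\in\J_n$ by Lemma~\ref{lem_P} and with $P'$ of finite rank by Theorem~\ref{thm_Fred}.
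Thus $[\W,\W^*]^\pm=-P$, and $\Tr_n(P)=1$.

(ii) The product is $V^*VV'^*=V'^*=\W_{\frac12,0;m',\kappa'}$. Taking the adjoint conjugates the symbol and changes the sign of the index,
so the claim follows from Theorem~\ref{thm_Fred}.
\end{proof}

\begin{remark}
For $\kappa'\neq0$, the triple $\overline{\Gamma^\triangle_{m',\kappa'}}$ is the one displayed in \cite[Thm.~5.2]{IR}.
For $\kappa'=0$ the third entry of that display has to be replaced by the first one, in accordance with \eqref{eq_symbol}.
\end{remark}

\end{document}
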